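# ON THE OPTIMAL STOPPING OF INTEGRAL FUNCTIONALS OF DIFFUSIONS WITH ARBITRARY GAIN AND SIGNED DISCOUNT

Claude

*Autonomous unpublished manuscript*

We solve the problem of maximizing $E_x\int_0^\tau e^{-\int_0^s\lambda(X_u)du}f(X_s)\,ds$ for a one-dimensional diffusion $X$ with possibly discontinuous coefficients. No condition on the shape or on the global integrability of $f$ is imposed, and $\lambda$ may have either sign. We prove a verification theorem whose condition is necessary and sufficient. We also give exact criteria for finiteness of the value, for existence of an optimal stopping time and, when the value is finite, for its uniqueness. The results include discount rates so negative that the homogeneous equation has no positive solution. In that range the value can be infinite although the payoffs of all admissible exit times are bounded above. For gain functions of two-sided form, one sign condition on the data decides whether a two-sided stopping time is optimal.

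## 1. Introduction

This paper deals with the optimal stopping of discounted integral functionals of a diffusion under the Engelbert–Schmidt conditions. Rüschendorf and Urusov (2008) treated a constant discount rate $\lambda\ge0$ and a gain function $f$ that is positive in a middle region and negative in both tails. Their main theorem says that a nontrivial solution of a modified free boundary problem, if there is one, is the value function and yields the unique optimal stopping time. They asked for simple conditions on the data under which such a solution exists, and for conditions under which the value function has an absolutely continuous derivative. They answered both questions in the absence of drift and discount. Belomestny, Rüschendorf and Urusov (2010) proved the converse of the verification theorem, allowing a state-dependent $\lambda\ge0$.

The most general result known to us is due to Guerra, Nunes and Oliveira (2020). They admit gain functions of any shape and discount rates of either sign. They show that the value function has an absolutely continuous derivative, and they characterize the continuation intervals through nonnegative solutions of a linear differential equation. Their standing assumption includes that $f^+$ is nontrivial and

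$$E_x\int_0^\zeta e^{-\int_0^s\lambda(X_u)du}f^+(X_s)\,ds<\infty\qquad\text{for all }x,\tag{1.1}$$

where $\zeta$ is the explosion time. This excludes every undiscounted problem for a recurrent diffusion. It also excludes every discount rate for which the homogeneous equation has no positive solution, and it restricts the growth of $f^+$ in all other cases. Palczewski and Stettner (2014) dispense with such integrability for ergodic processes, bounded continuous data and $\lambda\ge0$.

For terminal rewards and nonnegative discount there is a large literature. See Dynkin and Yushkevich (1969), Beibel and Lerche (2000), Dayanik and Karatzas (2003), Lamberton and Zervos (2013), Çetin (2018) and Crocce and Mordecki (2019). These methods rest on positive solutions of the homogeneous equation. Where such a solution exists, our formula for the value is a form of the classical concave majorant construction.

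In the present paper, (1.1) is removed and no other hypothesis takes its place. The main difficulty arises when there is no positive solution. We then use the phase transformation of second-order equations [see Borůvka (1971)], which replaces convexity by trigonometric convexity. The key step, Lemma 2.4, is a three-point criterion for the existence of a trigonometrically convex minorant on an interval of arbitrary length. It is an analogue of Helly's theorem for half-planes.

Section 2 contains the verification theorem (Theorem 2.1), the finiteness criterion with a formula for the value (Theorem 2.2) and the results on optimal stopping times (Theorem 2.3). In particular, under local integrability alone, the value function has a locally absolutely continuous derivative whenever it is finite. Section 3 gives the criterion for two-sided solutions (Theorem 3.1). The two questions above are thereby answered for arbitrary drift and discount. Section 4 removes even the local integrability of $f$, and separately adds a terminal reward. Some probabilistic lemmas are collected in the Appendix.

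## 2. The general stopping problem and its solution

### 2.1. Setting and notation

Let $J=(\ell,r)$ with $-\infty\le\ell<r\le\infty$, and consider

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t.\tag{2.1}$$

The Borel functions $b,\sigma,\lambda:J\to\mathbb R$ are assumed to satisfy

$$\sigma(x)\ne0\quad\forall x\in J,\qquad \frac{1+|b|+|\lambda|}{\sigma^2}\in L^1_{\rm loc}(J).\tag{2.2}$$

Then (2.1) has a weak solution, unique in law, up to the time $\zeta$ at which it leaves $J$. The laws $P_x$ form a strong Markov family [Engelbert and Schmidt (1991); Karatzas and Shreve (1991), Section 5.5]. We work on the canonical space. Stopping times refer to the usual augmentation of the filtration of $X$ and are taken to satisfy $\tau\le\zeta$.

Except in Theorem 4.1, the Borel function $f:J\to\mathbb R$ satisfies

$$f/\sigma^2\in L^1_{\rm loc}(J).\tag{2.3}$$

Put $\Lambda_t=\int_0^t\lambda(X_s)\,ds$ for $t<\zeta$, and

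$$R_x^\pm(\tau)=E_x\int_0^\tau e^{-\Lambda_s}f^\pm(X_s)\,ds.$$

Let $\mathfrak M_x$ be the class of *admissible* stopping times, those for which at least one of these two numbers is finite. With $R_x=R_x^+-R_x^-$, the problem is

$$V^*(x)=\sup_{\tau\in\mathfrak M_x}R_x(\tau).\tag{2.4}$$

A stopping time is *optimal for $x$* if it attains this supremum. We write $T_{\alpha,\beta}$ for the exit time from $(\alpha,\beta)$.

Let $\mathcal W$ be the class of $C^1$ functions with locally absolutely continuous derivative, and set

$$\mathcal Lu=\tfrac12\sigma^2u''+bu'-\lambda u.$$

Differential equations are understood in $\mathcal W$ and almost everywhere. By (2.2) and (2.3), the Cauchy problems for $\mathcal Lu=0$ and $\mathcal Lu=-f$ are uniquely solvable on $J$.

Fix solutions $\varphi_1,\varphi_2$ of $\mathcal Lu=0$ with Wronskian $W=\varphi_1\varphi_2'-\varphi_1'\varphi_2>0$. Define $\rho>0$ and a continuous *phase* $\theta$ by

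$$\varphi_1+i\varphi_2=\rho e^{i\theta}.\tag{2.5}$$

Then $\rho,\theta\in\mathcal W$ and $\theta'=W/\rho^2>0$. The *phase length* $|I|_\theta$ of an interval $I\subset J$ is the length of $\theta(I)$. A compact interval $I$ is *short* if $0<|I|_\theta<\pi$. We set

$$m(dy)=\frac{2\,dy}{\sigma^2(y)W(y)},\qquad J_x=\{y\in J:|\theta(y)-\theta(x)|<\pi\},$$

$$S(x,y)=\varphi_1(x)\varphi_2(y)-\varphi_2(x)\varphi_1(y)=\rho(x)\rho(y)\sin(\theta(y)-\theta(x)),\tag{2.6}$$

and, for $\alpha\le x\le\beta$,

$$Q(\alpha,x,\beta)=\int_\alpha^\beta S(\alpha,x\wedge y)\,S(x\vee y,\beta)\,f(y)\,m(dy).\tag{2.7}$$

Thus $J_x$ is the largest interval around $x$ on which $S(x,\cdot)$ vanishes only at $x$.

An *arch* is a function $H=h1_I$, where $\mathcal Lh=0$ and $I$ is a nonempty component of $\{h>0\}$. Equivalently,

$$H=c\,\rho\,\sin(\theta-a)\,1_{\{a<\theta<a+\pi\}}\not\equiv0$$

with $c>0$ and $a\in\mathbb R$.

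REMARK. An open interval $I$ carries two, one or no linearly independent positive solutions of $\mathcal Lh=0$ according as $|I|_\theta$ is less than, equal to or greater than $\pi$. This trichotomy therefore does not depend on $\varphi_1,\varphi_2$.

If $\lambda\ge0$, then $|J|_\theta\le\pi$. Indeed, a solution vanishing at $\alpha<\beta$ satisfies $\int_\alpha^\beta h'^2/W\,dy+\int_\alpha^\beta\lambda h^2\,dm=0$, so it is zero. By Lemma A.3, condition (1.1) with nontrivial $f^+$ forces $|J|_\theta<\pi$.

### 2.2. Main results

We consider the free boundary problem

$$V\in\mathcal W,\qquad V\ge0;\tag{2.8}$$

$$\mathcal LV=-f\quad\text{a.e. on }\{V>0\};\tag{2.9}$$

$$f\le0\quad\text{a.e. on }\{V=0\}.\tag{2.10}$$

Smooth fit is contained in (2.8), since $V'=0$ wherever $V=0$.

**THEOREM 2.1 (Verification theorem).** *If (2.8)–(2.10) has no solution, then $V^*\equiv\infty$. Otherwise $V^*$ is its smallest solution, and a solution $V$ equals $V^*$ if and only if there is no arch $H$ with $H\le V$.*

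REMARK. A solution $V$ dominates no arch exactly when the following three conditions hold.

1. Every component of $\{V>0\}$ has phase length at most $\pi$.
2. $\liminf V/\rho=0$ at both endpoints of $J$.
3. If $|J|_\theta=\pi$, then $\inf_JV/h=0$ for a positive solution $h$ of $\mathcal Lh=0$.

If one of them fails, a small arch fits below $V$. Conversely, suppose that they hold and $H\le V$. If $\{H>0\}$ has phase length less than $\pi$, then $H/\rho$ has a positive limit at an endpoint of $J$, contrary to 2. Otherwise $\{H>0\}$ is a whole component of $\{V>0\}$, by 1. It has no endpoint in $J$, because there $V=V'=0$ while $H$ has nonzero slope. So it equals $J$, contrary to 3.

The next result decides finiteness and gives the value without reference to a free boundary. Let

$$\mathcal N_x=\{u\in\mathcal W:\ \mathcal Lu=-f,\ \ u\ge0\text{ on }J_x\}.$$

This is a convex subset of a two-dimensional affine space.

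**THEOREM 2.2.** *$V^*$ is finite if and only if $\mathcal N_x\neq\varnothing$ for every $x\in J$. In that case*

$$V^*(x)=\min_{u\in\mathcal N_x}u(x)=\sup\Big\{\frac{Q(\alpha,x,\beta)}{S(\alpha,\beta)}:\ x\in[\alpha,\beta],\ [\alpha,\beta]\text{ short}\Big\}.\tag{2.11}$$

*Moreover:*

(i) *If $|J|_\theta\le\pi$, then $V^*$ is finite if and only if the supremum in (2.11) is finite for one $x$.*

(ii) *If $|J|_\theta>\pi$, then $V^*$ is finite if and only if*

$$Q(\alpha,x,\beta)\le0\quad\text{whenever }\alpha<x<\beta,\ \ \alpha,\beta\in J_x,\ \ \theta(\beta)-\theta(\alpha)\ge\pi.\tag{2.12}$$

The ratio in (2.11) is the payoff of $T_{\alpha,\beta}$ (Lemma A.1). Example 3.3 shows that the test in (i) is not valid when $|J|_\theta>\pi$.

For finite $V^*$, put

$$D=\{V^*=0\},\qquad \tau^*=\inf\{t<\zeta:X_t\in D\}\wedge\zeta.$$

A component $C$ of $J\setminus D$, with $\theta(C)=(a_1,a_2)$, is called *regular* if

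$$a_2-a_1<\pi\qquad\text{and}\qquad\int_C(\theta-a_1)(a_2-\theta)\,\rho f^+\,dm<\infty.\tag{2.13}$$

The integral is automatically finite if $C$ is relatively compact in $J$. A point $z\in D$ is called *neutral* if $f=0$ a.e. on $D\cap U$ for some neighborhood $U$ of $z$, and every component of $J\setminus D$ with endpoint $z$ is regular.

**THEOREM 2.3.** (i) *Let $V^*$ be finite and let $x$ lie in a component $C$ of $J\setminus D$. There are short intervals $[\alpha_n,\beta_n]\uparrow C$ with $R_x(T_{\alpha_n,\beta_n})\to V^*(x)$. An optimal stopping time for $x$ exists if and only if $C$ is regular.*

(ii) *Let $V^*$ be finite and let $x$ lie in $D$ or in a regular component $C$. Then $\tau^*$ is the smallest optimal stopping time for $x$. If $x\in D$, it is the only one if and only if $x$ is not neutral. If $x\in C$, it is the only one if and only if no endpoint of $C$ in $J$ is neutral.*

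(iii) *Let $V^*\equiv\infty$ and $x\in J$. An optimal stopping time for $x$ exists if and only if, for every $K\ge1$, the problem with gain function $f^+-Kf^-$ has infinite value.*

The condition in (iii) is decided by Theorem 2.2.

### 2.3. Lemmas and proofs

Put $\Theta=\theta(J)$ and $\Theta_t=\Theta\cap(t-\pi,t+\pi)$. For a function $u$ on $J$, define $\hat u$ on $\Theta$, and define $g\in L^1_{\rm loc}(\Theta)$, by

$$\hat u\circ\theta=\frac u\rho,\qquad g\circ\theta=\frac{2f}{\sigma^2\rho\,\theta'^2}.$$

Then $u\in\mathcal W$ if and only if $\hat u\in\mathcal W$, and

$$\mathcal Lu+f=\tfrac12\sigma^2\rho\,\theta'^2\cdot(\hat u''+\hat u+g)\circ\theta,\qquad\int uf\,dm=\int\hat u\,g\,dt.\tag{2.14}$$

In the first identity, the chain rule gives the coefficient of $\hat u''$. The other coefficients are determined by the fact that $\hat u=\cos$ and $\hat u=\sin$ give $\mathcal Lu=0$. The second identity is a change of variable.

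A *sinusoid* is a function $e(t)=A\cos t+B\sin t$ on $\mathbb R$. It satisfies $e(t+\pi)=-e(t)$. For a function $w$ on $\Theta$, set

$$\Delta_w(t_1,t_2,t_3)=w(t_1)\sin(t_3-t_2)-w(t_2)\sin(t_3-t_1)+w(t_3)\sin(t_2-t_1).$$

This expression vanishes for sinusoids. If $w''+w=-g$, integration by parts on $[\theta(\alpha),\theta(x)]$ and $[\theta(x),\theta(\beta)]$ gives

$$Q(\alpha,x,\beta)=-\rho(\alpha)\rho(x)\rho(\beta)\,\Delta_w(\theta(\alpha),\theta(x),\theta(\beta)).\tag{2.15}$$

A compact subinterval of $\Theta$ is *short* if its length lies in $(0,\pi)$. The *chord* of a function over a short interval is the sinusoid that agrees with it at both endpoints. A real-valued function is *trigonometrically convex*, or *T-convex*, if on every short interval it lies below its chord [see Levin (1964), Chapter I].

On an interval $|t-t_0|<\pi/2$, divide by $\cos(t-t_0)$ and pass to the variable $\tan(t-t_0)$. Sinusoids become affine functions and T-convex functions become convex functions. This gives the following standard facts.

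* (C1) An inequality between two sinusoids at the endpoints of an interval of length less than $\pi$ holds on the whole interval.
* (C2) T-convexity is a local property and is preserved under addition. A T-convex function is continuous, and it is $C^1$ if it is differentiable. For $k\in\mathcal W$, T-convexity means $k''+k\ge0$ a.e.
* (C3) A function $k$ is T-convex on an open interval $I$ if and only if each $t\in I$ has a *supporting sinusoid* $e$, that is, $e(t)=k(t)$ and $e\le k$ on $I\cap(t-\pi,t+\pi)$.

**LEMMA 2.4.** *Let $w:\Theta\to\mathbb R$ be arbitrary. Let $k(t)\in[-\infty,w(t)]$ be the infimum of $c(t)$ over all chords $c$ of $w$ over short intervals containing $t$. The following are equivalent.*

(a) *$w$ has a T-convex minorant.*

(b) *For every $t\in\Theta$, there is a sinusoid $e$ with $e\le w$ on $\Theta_t$.*

(c) *$k$ is finite at some point, and for $t_1<t_2<t_3$ in $\Theta$,*

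$$\Delta_w(t_1,t_2,t_3)\ge0\quad\text{if }\ t_2-t_1<\pi,\ \ t_3-t_2<\pi,\ \ t_3-t_1\ge\pi.\tag{2.16}$$

*Under these conditions, $k$ is the largest T-convex minorant of $w$, and $k(t)$ is the maximum of $e(t)$ over the sinusoids in* (b). *If $\Theta$ is longer than $\pi$, then (2.16) alone implies* (c).

PROOF. By (C3), (a) implies (b). Assume (b). If $e\le w$ on $\Theta_t$, then $e(t)\le k(t)$ by (C1), so $k$ is finite. For a triple as in (2.16), the three coefficients in $\Delta_w$ are nonnegative. Choosing $e\le w$ on $\Theta_{t_2}$, we get $\Delta_w=\Delta_{w-e}\ge0$. Thus (c) holds.

From now on, assume (2.16).

(1) *If $c$ is the chord of $w$ over $I$, $t\in\Theta$, and $t+\pi$ or $t-\pi$ belongs to $I$, then $c(t)\le w(t)$.*

Taking $t_3=t_1+\pi$ in (2.16) gives $w(t_1)+w(t_1+\pi)\ge0$. This settles the case where $t\pm\pi$ is an endpoint of $I=[s_1,s_2]$. If $t+\pi$ is interior to $I$, then (2.16) applies to $(t,s_1,s_2)$, and

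$$0\le\Delta_{w-c}(t,s_1,s_2)=(w-c)(t)\sin(s_2-s_1).$$

If $t-\pi$ is interior to $I$, use $(s_1,s_2,t)$.

(2) *If $t,t+\pi\in\Theta$, then $k(t)$ and $k(t+\pi)$ are finite and $k(t)+k(t+\pi)\ge0$.*

Let $c$ and $\tilde c$ be chords over $I\ni t$ and $\tilde I\ni t+\pi$. Let $s$ be an endpoint of $I\cap(\tilde I-\pi)$. If $s$ is an endpoint of $I$, then $c(s)=w(s)\ge\tilde c(s)$ by (1). Otherwise $s+\pi$ is an endpoint of $\tilde I$, and $\tilde c(s+\pi)=w(s+\pi)\ge c(s+\pi)$ by (1). Again $c(s)\ge\tilde c(s)$. By (C1),

$$c(t)\ge\tilde c(t)=-\tilde c(t+\pi).$$

Taking infima proves the claim, and also the last sentence of the lemma.

(3) *If $k(t)$ is finite, there is a sinusoid $e$ with $e(t)=k(t)$ and $e\le w$ on $\Theta_t$.*

Write $e(s)=k(t)\cos(s-t)+\gamma\sin(s-t)$. Each point $t_1<t$ of $\Theta_t$ imposes a lower bound on $\gamma$, and each point $t_3>t$ of $\Theta_t$ imposes an upper bound. These bounds are compatible precisely when

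$$k(t)\sin(t_3-t_1)\le w(t_1)\sin(t_3-t)+w(t_3)\sin(t-t_1)\tag{2.17}$$

for all such $t_1,t_3$. For $t_3-t_1<\pi$, this follows from the definition of $k$. For $t_3-t_1=\pi$, it follows from (2.16).

Let $t_3-t_1\in(\pi,2\pi)$, and let $e_0$ be the sinusoid that agrees with $w$ at $t_1$ and $t_3$. Then (2.17) says that $k(t)\ge e_0(t)$. By (2.16), $w\ge e_0$ on the interval $(t_3-\pi,t_1+\pi)$, which contains $t$.

Take a chord $c$ over $I\ni t$ and an endpoint $s$ of $I\cap[t_3-\pi,t_1+\pi]$. If $s=t_1+\pi$, then (1) gives $c(t_1)\le w(t_1)=e_0(t_1)$, that is, $c(s)\ge e_0(s)$. The case $s=t_3-\pi$ is the same. In the remaining case, $s$ is an endpoint of $I$ and $c(s)=w(s)\ge e_0(s)$. Hence $c(t)\ge e_0(t)$ by (C1), and (2.17) follows.

(4) *The sinusoid in* (3) *satisfies $e\le k$ on $\Theta_t$.*

By symmetry, consider $t'\in\Theta_t$ with $t'>t$. Let $c$ be a chord over $[s_1,s_2]\ni t'$. Then $s_1\in\Theta_t$, so $c(s_1)\ge e(s_1)$. If $s_2<t+\pi$, then likewise $c(s_2)\ge e(s_2)$. Otherwise $t+\pi\in[s_1,s_2]$, and (2) gives

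$$c(t+\pi)\ge k(t+\pi)\ge-k(t)=e(t+\pi).$$

In both cases $c\ge e$ at the endpoints of $[s_1,s_2\wedge(t+\pi)]$. Hence $c(t')\ge e(t')$.

By (4), finiteness of $k$ spreads from $t$ to $\Theta_t$. Under (c), $k$ is therefore finite on $\Theta$, and it is T-convex by (C3). This proves (a). Any T-convex minorant of $w$ lies below each chord of $w$ on the corresponding interval, hence below $k$. The maximum formula follows from (3) and the first paragraph of the proof. □

For the rest of the paper, $w$ denotes a fixed solution of $w''+w=-g$ on $\Theta$.

**LEMMA 2.5.** *Suppose that $w$ has a T-convex minorant, and let $k$ be the largest one. Then the function $V_0$ defined by $\hat V_0=w-k$ solves (2.8)–(2.10).*

PROOF. Put $v=w-k\ge0$. If $v(t)>0$, the chord of $k$ over a sufficiently small interval around $t$ lies below $w$ there. Replacing $k$ by this chord on the interval gives a T-convex minorant that is at least $k$. Hence $k$ is a sinusoid near $t$, and $v''+v=-g$ on $\{v>0\}$.

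If $v(t)=0$ and $e$ supports $k$ at $t$, then $0\le v\le w-e$ near $t$. The $C^1$ function $w-e$ has the minimum value $0$ at $t$, so $v'(t)$ exists and equals $0$. Thus $k$ is differentiable everywhere, and $v\in C^1$ by (C2).

We claim that

$$|v'(t)-v'(s)|\le\int_s^t|g+v|\qquad(s<t).$$

If $v$ has no zero in $[s,t]$, this follows from the differential equation. Otherwise, apply the equation between $s$ and the first zero and between the last zero and $t$, and use that $v'$ vanishes at both zeros. Hence $v\in\mathcal W$.

Since $v'=0$ on $\{v=0\}$, we have $v''=0$ a.e. there. So $-g=k''+k\ge0$ a.e. on that set. Now apply (2.14). □

**LEMMA 2.6.** *Let $V$ solve (2.8)–(2.10), and put $\nu=f^-1_{\{V=0\}}$. If $R_x^-(\tau)<\infty$, then*

$$V(x)\ge R_x(\tau)+E_x\big[e^{-\Lambda_\tau}V(X_\tau);\tau<\zeta\big]+E_x\int_0^\tau e^{-\Lambda_s}\nu(X_s)\,ds.\tag{2.18}$$

*In particular, $V\ge V^*$.*

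PROOF. We have $V'=V''=0$ a.e. on $\{V=0\}$. Hence $\mathcal LV=-f-\nu$ and $|\mathcal LV|\le|f|$. Take compact intervals $[\alpha_n,\beta_n]\uparrow J$ containing $x$, and set

$$\kappa_n=n\wedge T_{\alpha_n,\beta_n}\wedge\inf\Big\{t:\int_0^te^{-\Lambda_s}(|\lambda|+|f|)(X_s)\,ds\ge n\Big\}.\tag{2.19}$$

Then $\kappa_n<\zeta$, $\kappa_n\uparrow\zeta$, and $e^{-\Lambda}\le1+n$ up to time $\kappa_n$. So the local martingale (A.1) for $u=V$ is bounded up to $\kappa_n$, and

$$V(x)=R_x(\tau\wedge\kappa_n)+E_x\big[e^{-\Lambda_{\tau\wedge\kappa_n}}V(X_{\tau\wedge\kappa_n})\big]+E_x\int_0^{\tau\wedge\kappa_n}e^{-\Lambda_s}\nu(X_s)\,ds.$$

Apply monotone convergence to $R_x^\pm$ and to the last term, and Fatou's lemma to the middle term. □

PROOF OF THEOREMS 2.1 AND 2.2. Let $[\alpha,\beta]$ be short and $\alpha<x<\beta$. Wait until $T_{\alpha,\beta}$, and then continue with arbitrary stopping times for $\alpha$ and $\beta$ that have finite $R^-$. Lemmas A.1 and A.2 give

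$$V^*(x)\ge\frac{Q(\alpha,x,\beta)+S(x,\beta)V^*(\alpha)+S(\alpha,x)V^*(\beta)}{S(\alpha,\beta)}.\tag{2.20}$$

If $V^*(y)=\infty$ for some $y$, then (2.20) yields $V^*=\infty$ on $J_y$, and by iteration on $J$.

Suppose instead that $V^*$ is finite. By (2.15), inequality (2.20) says that $w-\hat V^*$ is T-convex. It is a minorant of $w$ because $V^*\ge0$. So Lemmas 2.4 and 2.5 apply, and $V^*\ge V_0$. Conversely, any solution of (2.8)–(2.10) dominates $V^*$ by Lemma 2.6.

Three statements are therefore equivalent: $V^*$ is finite; $w$ has a T-convex minorant; the problem (2.8)–(2.10) has a solution. When they hold,

$$\hat V^*=w-k,$$

and $V^*$ is the smallest solution.

The solutions of $\mathcal Lu=-f$ are given by $\hat u=w-e$ with a sinusoid $e$. Theorem 2.2 is now Lemma 2.4, translated by (2.15). Note that (2.16) is void if $|J|_\theta\le\pi$.

It remains to prove the statement about arches. For an arch $H$, the function $\hat H$ is T-convex, since locally it is the maximum of $0$ and a sinusoid. If $H\le V^*$, then $k+\hat H$ is a T-convex minorant of $w$, contrary to the maximality of $k$.

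Conversely, let $V\ne V^*$ be a solution, and put $d=\hat V-\hat V^*\ge0$. Choose $t$ with $d(t)>0$, and let $I$ be the component of $\{\hat V>0\}$ containing $t$. On $I$, the function $w-\hat V$ is a sinusoid, so $d=k-(w-\hat V)$ is T-convex.

Let $e$ support $d$ at $t$, and let $(a,a+\pi)\ni t$ be the interval on which $e$ is positive. Then $\hat V\ge d\ge e$ on $I\cap(a,a+\pi)$. Since $\hat V$ vanishes at the endpoints of $I$ in $\Theta$, none of them lies in $(a,a+\pi)$. Hence $\Theta\cap(a,a+\pi)\subset I$, and $V$ dominates an arch. □

PROOF OF THEOREM 2.3. Let $V^*$ be finite and let $\tau$ be optimal for $x$. Then $R_x^\pm(\tau)<\infty$, and (2.18) with $V=V^*$ shows that, $P_x$-a.s.,

$$X_\tau\in D\ \text{ on }\{\tau<\zeta\},\qquad\int_0^\tau\nu(X_s)\,ds=0.\tag{2.21}$$

In particular, $\tau\ge\tau^*$.

(i) Since $V^*$ dominates no arch, $|C|_\theta\le\pi$. The restriction $V^*|_C$ solves the free boundary problem on the state space $C$.

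Suppose that $V^*|_C$ dominated an arch of $C$, with phase interval $(a,a+\pi)$. As $V^*$ vanishes at the endpoints of $C$ in $J$, we would have $\Theta\cap(a,a+\pi)\subset\theta(C)$. Then $V^*$ would dominate an arch of $J$, which is impossible. By Theorem 2.1, $V^*|_C$ is thus the value function on the state space $C$. By (2.11), there are short intervals $[\alpha_n,\beta_n]\subset C$ containing $x$ whose exit times $T_n$ satisfy $R_x(T_n)\to V^*(x)$.

Write $t=\theta(x)$, $s_n=\theta(\alpha_n)$, $t_n=\theta(\beta_n)$ and $v=\hat V^*$. By Lemma A.1,

$$V^*(x)-R_x(T_n)=\rho(x)\,[\,p_nv(s_n)+q_nv(t_n)\,],$$

where

$$p_n=\frac{\sin(t_n-t)}{\sin(t_n-s_n)},\qquad q_n=\frac{\sin(t-s_n)}{\sin(t_n-s_n)},\qquad p_n+q_n\ge1.$$

Suppose that $\alpha_n$ stays in a compact subset of $C$ along a subsequence. Along it, $p_n\to0$, and so $\sin(t_n-t)\to0$. Since $0\le t_n-t\le\sup\theta(C)-t<\pi$, we get $t_n\to t$. But then $\liminf q_nv(t_n)\ge v(t)>0$, a contradiction. The same argument applies to $\beta_n$. After passing to a subsequence, $[\alpha_n,\beta_n]\uparrow C$ and $T_n\uparrow\tau^*$.

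Since $\lim R_x(T_n)>0$, the function $f^+$ is not a.e. zero on $C$. By Lemma A.3, $C$ is regular if and only if $R_x^+(\tau^*)<\infty$. In that case, monotone convergence gives $R_x(\tau^*)=\lim R_x(T_n)=V^*(x)$. Conversely, if some $\tau$ is optimal, then $R_x^+(\tau^*)\le R_x^+(\tau)<\infty$.

(ii) Only the uniqueness statement remains. Let $z=x$ if $x\in D$, and otherwise let $z$ be an endpoint of $C$ in $J$. The event $A_z=\{\tau^*<\zeta,\ X_{\tau^*}=z\}$ has positive probability. Moreover, $E_x[e^{-\Lambda_{\tau^*}};A_z]<\infty$. For $x\in C$, this follows from (A.1) and Fatou's lemma, because $|C|_\theta<\pi$ provides a solution of $\mathcal Lh=0$ that is positive on the closure of $C$ in $J$.

Suppose that $z$ is neutral. Choose a short interval $[\alpha,\beta]\subset U$ with $z$ in its interior such that each of $\alpha,\beta$ lies in $D$ or in a regular component. This is possible because, on each side, $z$ is either a limit of points of $D$ or the endpoint of a component.

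On $U$ we have $\mathcal LV^*=-f$. By Lemmas A.1 and A.2, the rule "wait until $T_{\alpha,\beta}$ and then use $\tau^*$" is optimal for $z$. It is strictly positive, and its two parts $R_z^\pm$ are finite and equal. Appending it to $\tau^*$ on $A_z$ gives a second optimal stopping time for $x$.

Conversely, let $\tau$ be optimal with $P_x(\tau>\tau^*)>0$. Then $P_x(A_z\cap\{\tau>\tau^*\})>0$ for one of the points $z$ above. By (2.21), the strong Markov property and fact (P2) of the Appendix, $\nu=0$ a.e. near $z$. By (2.10), this means that $f=0$ a.e. on $D$ near $z$.

Let $C'$ be a component with endpoint $z$. Started at $z$, the process immediately visits both sides of $z$. So there is $y\in C'$ such that the first visit $\eta$ to $y$ after $\tau^*$ satisfies $P_x(\eta<\tau)>0$. On $\{\eta<\tau\}$, (2.21) forbids stopping before the next exit from $C'$. Hence

$$\infty>R_x^+(\tau)\ge E_x[e^{-\Lambda_\eta};\eta<\tau]\;R_y^+(\tau^*).$$

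Thus $C'$ is regular, and $z$ is neutral.

(iii) An optimal $\tau$ has $R_x^+(\tau)=\infty$ and $R_x^-(\tau)<\infty$. It therefore has infinite payoff for every gain function $f^+-Kf^-$.

For the converse, take a short interval $[\alpha,\beta]$ with $x$ in its interior, and put $T=T_{\alpha,\beta}$. The assumption with $K=2^n$ gives stopping times $\tau_n$ with

$$r_n:=R_\beta^-(\tau_n)<\infty,\qquad R_\beta^+(\tau_n)\ge2^n(1+r_n).$$

Let $Y=\min_{s\le T}X_s$. By (P1), with $p$ the scale function,

$$P_x(Y>y,\ X_T=\beta)=\frac{p(x)-p(y)}{p(\beta)-p(y)},\qquad y\in[\alpha,x].$$

This is continuous in $y$. So the finite nonzero measure $E_x[e^{-\Lambda_T};X_T=\beta,\ Y\in\cdot\,]$ has no atoms. For small $\varepsilon>0$, there are therefore disjoint events $A_n\subset\{X_T=\beta\}$ in $\mathcal F_T$ with

$$E_x[e^{-\Lambda_T};A_n]=\frac{\varepsilon2^{-n}}{1+r_n},\qquad n\ge1.$$

Continue after $T$ with $\tau_n$ on $A_n$, and stop at $T$ elsewhere. By Lemma A.2, the resulting stopping time has $R_x^-\le R_x^-(T)+\varepsilon$ and $R_x^+\ge\sum_n\varepsilon=\infty$. □

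## 3. Study of gain functions of two-sided form

### 3.1. Criterion for a two-sided optimal stopping time

We say that $f$ has *two-sided form* if there are $x_1<x_2$ in $J$ such that $f\ge0$ a.e. on $[x_1,x_2]$, $f$ is not a.e. zero there, and $f<0$ a.e. outside $[x_1,x_2]$. This includes the class of Rüschendorf and Urusov (2008). Their free boundary problem asks for $\alpha<\beta$ in $J$ and a function $V$ with

$$V\in\mathcal W,\qquad\mathcal LV=-f\ \text{ a.e. on }(\alpha,\beta),\qquad V=0\ \text{ on }J\setminus(\alpha,\beta).\tag{3.1}$$

It contains no sign conditions. A solution is *nontrivial* if $V\not\equiv0$.

**THEOREM 3.1.** *Let $f$ have two-sided form.*

(i) *A nontrivial solution of (3.1) satisfies $V=V^*$ if and only if $\theta(\beta)-\theta(\alpha)\le\pi$. There is at most one such solution. If the inequality is strict, $T_{\alpha,\beta}$ is the unique optimal stopping time for every starting point. In the case of equality, no optimal stopping time exists for $x\in(\alpha,\beta)$.*

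(ii) *The following are equivalent.*

(a) *Some $T_{\alpha,\beta}$ with $\alpha<\beta$ in $J$ is optimal for every starting point.*

(b) *Problem (3.1) has a nontrivial solution with $[\alpha,\beta]$ short.*

(c) *For every arch $H$,*

$$\int_JHf\,dm<0.\tag{3.2}$$

The integral in (3.2) is well defined in $[-\infty,\infty)$, because $f^+$ vanishes a.e. outside a compact interval.

REMARK. Let $\lambda\ge0$. Then all nondegenerate compact intervals are short, and the arches are the nonzero positive parts of solutions of $\mathcal Lh=0$. So (3.1) has a nontrivial solution if and only if

$$\int_Jh^+f\,dm<0\qquad\text{whenever }\mathcal Lh=0\text{ and }h^+\not\equiv0.$$

This is a criterion of the kind requested in Remark (ii) after Theorem 2.2 of Rüschendorf and Urusov (2008). Their Theorem 3.1 covers $J=\mathbb R$ and $b=\lambda=0$, where the arches are the positive multiples of $1$, $(\cdot-z)^+$ and $(z-\cdot)^+$. Part (i) above contains their Theorem 2.1.

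PROOF OF THEOREM 3.1. By (2.14), the analytic statements can be checked in the phase variable. Write $p_i=\theta(x_i)$, $a_1=\theta(\alpha)$, $a_2=\theta(\beta)$ and $v=\hat V$. Problem (3.1) is solvable on $(\alpha,\beta)$ exactly when

$$\int_{a_1}^{a_2}g\,e\,dt=0\qquad\text{for all sinusoids }e.\tag{3.3}$$

On $[a_1,a_2]$, its solution is

$$v(t)=-\int_{a_1}^t\sin(t-s)g(s)\,ds=-\int_t^{a_2}\sin(s-t)g(s)\,ds.\tag{3.4}$$

It is nontrivial exactly when $g$ is not a.e. zero on $(a_1,a_2)$.

(i) Consider a nontrivial solution with $a_2-a_1\le\pi$. Suppose that $a_1\ge p_1$, and let $q$ be the point of $[a_1,a_2]$ nearest to $p_2$. Then $g(t)\sin(q-t)\ge0$ a.e. on $(a_1,a_2)$, so (3.3) forces $g=0$ a.e. there. Hence $a_1<p_1$, and symmetrically $a_2>p_2$.

By (3.4), $v>0$ on $(a_1,p_1]\cup[p_2,a_2)$. On the short interval $[p_1,p_2]$, the function $-v$ is T-convex, so $v>0$ there too. Thus $V$ solves (2.8)–(2.10), with $\{V>0\}=(\alpha,\beta)$. By Theorem 2.1 and the remark after it, $V=V^*$. This also determines $\alpha$ and $\beta$. Since $f<0$ a.e. outside $(\alpha,\beta)$, no point of $D$ is neutral. The claims about stopping times follow from Theorem 2.3.

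Conversely, let a nontrivial solution satisfy $V=V^*$. Each component $C$ of $\{V>0\}$ has phase length at most $\pi$, and $V1_C$ is a nontrivial solution of (3.1) on $C$. By the above, $C\supset[x_1,x_2]$, so there is exactly one component. If $C\ne(\alpha,\beta)$, then $V$ vanishes on a subinterval of $(\alpha,\beta)$ where $f<0$ a.e. This contradicts $\mathcal LV=-f$.

(ii) By (i), (b) implies (a). Under (a), $V^*$ is finite and has compact support, and $V^*\not\equiv0$ by (2.10). A component $C$ of $\{V^*>0\}$ is regular by Theorem 2.3, so $V^*1_C$ gives (b).

Assume (b), and extend $v\ge0$ by zero to $\mathbb R$. For the arch with $\hat H(t)=\sin(t-a)$ on $\Theta\cap(a,a+\pi)$,

$$\int_\alpha^\beta Hf\,dm=-\int_a^{a+\pi}\sin(t-a)(v''+v)\,dt=-v(a)-v(a+\pi)\le0.$$

The open set $\{H>0\}$ is not contained in the short interval $[\alpha,\beta]$, and $f<0$ a.e. outside this interval. This proves (c).

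Finally, assume (c). Then $p_2-p_1<\pi$, since otherwise some arch would be supported in $[x_1,x_2]$. The function $q\mapsto\int_{p_1}^{p_2}g(t)\sin(t-q)\,dt$ is positive at $p_1$ and negative at $p_2$. After adding a constant to $\theta$, we may assume that it vanishes at $0\in(p_1,p_2)$. Its positivity at $p_1$ then gives

$$\int_{p_1}^{p_2}g\sin t\,dt=0,\qquad\int_{p_1}^{p_2}g\cos t\,dt>0.$$

Consider

$$F_1(a_1)=\int_{a_1}^{p_1}g\sin t\,dt,\qquad(-\pi)\vee\inf\Theta<a_1\le p_1,$$

$$F_2(a_2)=-\int_{p_2}^{a_2}g\sin t\,dt,\qquad p_2\le a_2<\pi\wedge\sup\Theta.$$

Both functions are continuous and increase strictly from $0$ as the argument moves away from $[p_1,p_2]$. For $0\le s<s_0:=\sup F_1\wedge\sup F_2$, define $a_i(s)$ by $F_i(a_i(s))=s$, and put $I_s=(a_1(s),a_2(s))$. Then

$$\int_{I_s}g\sin t\,dt=0.$$

Let $s^*>0$ be the supremum of those $s<s_0$ for which $I_s$ has length less than $\pi$. Let $(a_1^*,a_2^*)$ be the union of the $I_s$ with $s<s^*$. Its length is at most $\pi$, so $-\pi<a_1^*$ and $a_2^*<\pi$. Either the length equals $\pi$, or $s^*=s_0$, in which case $a_1^*=\inf\Theta$ or $a_2^*=\sup\Theta$. In every case,

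$$(a_1^*,a_2^*)=\Theta\cap(a,a+\pi)\qquad\text{for some }a\in\{a_1^*,\,a_2^*-\pi\}\subset(-\pi,0).$$

The continuous function $N(s)=\int_{I_s}g\cos t\,dt$ is positive at $s=0$. If it were positive on all of $[0,s^*)$, then

$$\int_{I_s}g(t)\sin(t-a)\,dt=-N(s)\sin a>0\qquad(s<s^*).$$

Letting $s\uparrow s^*$ would contradict (3.2), by monotone convergence. So $N(s)=0$ for some $s<s^*$. The interval $I_s$ then satisfies (3.3), and (b) holds. □

### 3.2. Two examples with negative discount

Let $J=\mathbb R$, $b=0$, $\sigma^2=2$ and $\lambda=-1$. Then $\mathcal Lu=u''+u$, and we may take $\rho=1$, $\theta(x)=x$ and $m(dx)=dx$.

EXAMPLE 3.2. Let $f=A1_{[-\pi/6,\pi/6]}-1$ with $A>1$. By (3.3), an interval $(-\beta,\beta)$ with $\beta>\pi/6$ carries a nontrivial solution of (3.1) if and only if $2\sin\beta=A$.

* If $A<2$, there are infinitely many such solutions. Only $\beta=\arcsin(A/2)$ gives the value function, and then $T_{-\beta,\beta}$ is optimal.
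* If $A=2$, then $V^*$ is bounded and has smooth fit at the ends of its continuation region $(-\pi/2,\pi/2)$. Yet no stopping time is optimal for a point of this region.
* If $A>2$, then $Q(-\pi/2,0,\pi/2)=A-2>0$, so $V^*\equiv\infty$.

The second example is not of two-sided form. It shows that exit times do not suffice in general.

EXAMPLE 3.3. Let $f(x)=\sin3x-c$ with $c\ge0$, and take $w(x)=\frac18\sin3x+c$. If $c\ge1/8$, then $w\in\mathcal N_x$ for all $x$, so $V^*$ is finite. If $c<1/8$, three consecutive minimum points of $w$ violate (2.16), so $V^*\equiv\infty$.

Nevertheless, for $0\le c<1/8$, *every admissible exit time from an open set has payoff at most $1/2$*. To see this, note that $f$ takes both signs on every interval of length $\pi$. By Lemma A.3, the exit time from an interval of length at least $\pi$ around the starting point is not admissible.

On a short interval with midpoint $\mu$ and half-length $\delta$, write

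$$\sin3x=A\cos3(x-\mu)+B\sin3(x-\mu),\qquad A^2+B^2=1.$$

The chord of this function is

$$A\,\frac{\cos3\delta}{\cos\delta}\cos(x-\mu)+B\,\frac{\sin3\delta}{\sin\delta}\sin(x-\mu),$$

which is at most $3$ in absolute value. The payoff of the exit time is $w$ minus its chord. For $c=0$ it is therefore at most $(1+3)/8$, and it decreases in $c$.

## 4. Two extensions

We first drop (2.3). For an arbitrary Borel function $f$, let $Z$ be the set of points of $J$ that have no neighborhood on which $f^-/\sigma^2$ is integrable. It is closed in $J$.

**THEOREM 4.1.** *Let $f:J\to\mathbb R$ be any Borel function. On $Z$ we have $V^*=0$, and $\tau=0$ is the only optimal stopping time. On a component $J'$ of $J\setminus Z$, the value function and the optimal stopping times are those of the problem with state space $J'$. If $f^+/\sigma^2\in L^1_{\rm loc}(J')$, Theorems 2.1–2.3 apply to that problem. Otherwise $V^*\equiv\infty$ on $J'$, and this value is attained for every starting point in $J'$.*

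PROOF. By (P2) and the strong Markov property, $\int_0^\tau e^{-\Lambda_s}f^-(X_s)\,ds=\infty$ a.s. on the event that $\tau$ exceeds the entrance time of $Z$. So every admissible $\tau$ with $R_x(\tau)>-\infty$ is bounded by that entrance time. This proves all but the last statement.

Suppose that $f^+/\sigma^2$ is integrable on no neighborhood of some $z\in J'$. Let $T$ be the exit time from a short interval in $J'$ around $z$. Then $R_z^+(T)=\infty$ by (P2), while $R_z^-(T)<\infty$ by Lemma A.1 applied to $f^-$. If a stopping time with these two properties exists for a point $y\in J'$, then Lemmas A.1 and A.2 produce one for every point of $J'\cap J_y$. Iteration covers $J'$. □

We now return to (2.3) and add a terminal reward. For a Borel function $G:J\to[0,\infty)$, let

$$U^*(x)=\sup_{\tau:\,R_x^-(\tau)<\infty}\Big(R_x(\tau)+E_x\big[e^{-\Lambda_\tau}G(X_\tau);\tau<\zeta\big]\Big).$$

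**THEOREM 4.2.** *If for every $x\in J$ some solution of $\mathcal Lu=-f$ satisfies $u\ge G$ on $J_x$, then*

$$U^*(x)=\min\{u(x):\ \mathcal Lu=-f,\ \ u\ge G\text{ on }J_x\}.$$

*Otherwise $U^*\equiv\infty$.*

PROOF. Inequality (2.20) holds for $U^*$, by the same use of the strong Markov property. Also $U^*\ge G$. So either $U^*\equiv\infty$, or $w-\hat U^*$ is a T-convex minorant of $w-\hat G$. By Lemma 2.4 applied to $w-\hat G$, it remains to show the following: if $k$ is a T-convex minorant of $w-\hat G$ and $\hat U=w-k$, then $U\ge U^*$.

Fix $n$, and let $\kappa_n$ be as in (2.19). T-convexity is translation invariant. Mollification therefore gives smooth T-convex functions $k_\varepsilon$ that converge uniformly to $k$ on a neighborhood of $\theta([\alpha_n,\beta_n])$. The corresponding functions $U_\varepsilon$ satisfy $\mathcal LU_\varepsilon+f\le0$ near $[\alpha_n,\beta_n]$. By (A.1), the process

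$$e^{-\Lambda_t}U_\varepsilon(X_t)+\int_0^te^{-\Lambda_s}f(X_s)\,ds,$$

stopped at $\kappa_n$, is a bounded supermartingale. Letting $\varepsilon\to0$, we get

$$U(x)\ge R_x(\tau\wedge\kappa_n)+E_x\big[e^{-\Lambda_{\tau\wedge\kappa_n}}U(X_{\tau\wedge\kappa_n})\big].$$

Since $U\ge G\ge0$, we conclude as in Lemma 2.6. □

## APPENDIX

We use three standard facts [Karatzas and Shreve (1991), Section 5.5; Revuz and Yor (1999), Chapter VI]. Let $p$ be a scale function of $X$.

**(P1)** If $\alpha<x<\beta$ are in $J$, then $T_{\alpha,\beta}<\zeta$ $P_x$-a.s., and

$$P_x(X_{T_{\alpha,\beta}}=\beta)=\frac{p(x)-p(\alpha)}{p(\beta)-p(\alpha)}.$$

**(P2)** For Borel $q\ge0$ and $t<\zeta$,

$$\int_0^tq(X_s)\,ds=\int_J\frac{q(y)}{\sigma^2(y)}L_t^y\,dy.$$

The local time $L_t^y$ is continuous and compactly supported in $y$. Moreover, $P_z$-a.s., $L_t^z>0$ for all $t\in(0,\zeta)$, so $L_t^y$ is bounded away from zero for $y$ near $z$. These properties are inherited from Brownian motion, of which $p(X)$ is a continuous, strictly increasing time change.

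**(P3)** For $u\in\mathcal W$, the process

$$M_t^u=e^{-\Lambda_t}u(X_t)-\int_0^te^{-\Lambda_s}\mathcal Lu(X_s)\,ds\tag{A.1}$$

is a continuous local martingale on $[0,\zeta)$. This follows from the Itô–Tanaka formula and (P2), as in Rüschendorf and Urusov (2008), Lemma 2.7.

**LEMMA A.1.** *Let $[\alpha,\beta]$ be short, $x\in[\alpha,\beta]$ and $T=T_{\alpha,\beta}$. Then $R_x^\pm(T)<\infty$, and $E_xM_T^u=u(x)$ for all $u\in\mathcal W$. Moreover,*

$$E_x[e^{-\Lambda_T};X_T=\alpha]=\frac{S(x,\beta)}{S(\alpha,\beta)},\qquad E_x[e^{-\Lambda_T};X_T=\beta]=\frac{S(\alpha,x)}{S(\alpha,\beta)},\qquad R_x(T)=\frac{Q(\alpha,x,\beta)}{S(\alpha,\beta)}.$$

PROOF. Put $q=|\lambda|+|f|+|\mathcal Lu|$, so that $q/\sigma^2\in L^1_{\rm loc}(J)$. Since the interval is short, some solution of $\mathcal Lh=0$ is positive on it. Adding a large multiple of $h$ to any solution of $\mathcal Lu_0=-q$, we may assume that $u_0\ge0$ on $[\alpha,\beta]$. Then $M^{u_0}$ stopped at $T$ is a nonnegative local martingale, whence

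$$E_x\int_0^Te^{-\Lambda_s}q(X_s)\,ds\le u_0(x)<\infty.$$

Also,

$$\sup_{t\le T}e^{-\Lambda_t}\le1+\int_0^Te^{-\Lambda_s}|\lambda|(X_s)\,ds.$$

So $M^u$ stopped at $T$ is dominated by an integrable variable, and $E_xM_T^u=u(x)$. The three formulas follow on taking $u=S(\cdot,\beta)$, $u=S(\alpha,\cdot)$ and $\hat u=w$, the last with (2.15). □

**LEMMA A.2.** *Let $T$ be a stopping time. Let $A_n\in\mathcal F_T$ be countably many disjoint events with $T<\zeta$ and $X_T=y_n$ on $A_n$, and let $\tau_n$ be stopping times under $P_{y_n}$. Define $\tau$ by continuing after $T$ according to $\tau_n$ on $A_n$, and by $\tau=T$ elsewhere. Then $\tau$ is a stopping time, and for every Borel $f$,*

$$R_x^\pm(\tau)=R_x^\pm(T)+\sum_nE_x[e^{-\Lambda_T};A_n]\,R_{y_n}^\pm(\tau_n).$$

PROOF. Each $\tau_n$ agrees $P_{y_n}$-a.s. with a stopping time of the uncompleted right-continuous canonical filtration. With these versions, $\tau=T+\tau_n(X_{T+\cdot})$ on $A_n$ defines a stopping time. The formula follows from the strong Markov property and the additivity of $\Lambda$. □

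**LEMMA A.3.** *Let $I\subset J$ be an open interval with $\theta(I)=(a_1,a_2)$ and $a_2-a_1\le\pi$. Let $x\in I$, and let $T$ be the exit time from $I$. If $f^+$ is not a.e. zero on $I$, then $R_x^+(T)<\infty$ if and only if (2.13) holds with $C=I$. The same is true with $f^-$ and $R_x^-$ in place of $f^+$ and $R_x^+$.*

PROOF. Put $t=\theta(x)$, and take $[s_n,t_n]\uparrow(a_1,a_2)$ with $s_n<t<t_n$. By Lemma A.1 applied to $f^+$, and by monotone convergence,

$$R_x^+(T)=\rho(x)\lim_n\int_{s_n}^{t_n}\frac{\sin(s\wedge t-s_n)\,\sin(t_n-s\vee t)}{\sin(t_n-s_n)}\,g^+(s)\,ds.$$

Differentiation in the endpoints shows that the kernel increases with $n$. If $a_2-a_1=\pi$, its limit is infinite at every $s\in(a_1,a_2)$. If $a_2-a_1<\pi$, its limit lies between two positive multiples of $(s-a_1)(a_2-s)$. Monotone convergence and (2.14) complete the proof. □
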